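\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CH}{\mathcal{C}}

\title{Uniqueness for Minimal Surfaces of Small Entropy in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a $C^1$ Jordan curve in the ideal boundary of $\HH^3$ whose conformal length is at most $2\pi\sqrt{2\pi/e}$ bounds exactly one minimal surface. This surface is a strictly stable, area-minimizing disk, and it is unique even among stationary varifolds. Under the same bound, Bernstein conjectured that any two minimal surfaces are isotopic, and Yao proved this for smooth curves when the inequality is strict. The main step is a reverse Schwarz lemma for minimal disks of small entropy.
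\end{abstract}

\maketitle

\section{Introduction}

Let $\HH^3$ be hyperbolic three-space and let $\partial_\infty\HH^3$ be its ideal boundary, a two-sphere with a canonical conformal structure. Unless stated otherwise, surfaces in $\HH^3$ are smooth and properly embedded. A surface is \textit{asymptotic} to $\gamma\subset\partial_\infty\HH^3$ if $\gamma$ is its set of accumulation points at infinity. The stability operator of a minimal surface $\Sigma$ is
\begin{equation*}
L_\Sigma=\Delta_\Sigma+|A_\Sigma|^2-2,
\end{equation*}
where $A_\Sigma$ denotes the second fundamental form. We call $\Sigma$ \textit{strictly stable} if $\int_\Sigma fL_\Sigma f<0$ for every non-zero $f\in C_c^\infty(\Sigma)$.

Every Jordan curve in $\partial_\infty\HH^3$ bounds a minimal surface, by the work of Anderson \cite{And82}, \cite{And83}. It may bound infinitely many \cite{And83}, and even uncountably many stable disks \cite{HLS}. Uniqueness is known for star-shaped curves \cite{HL}, and for quasicircles that bound a minimal surface with principal curvatures in $[-1,1]$ \cite{HLS} (see also \cite{Uhl}). By \cite{Sep}, the second class contains all quasicircles sufficiently close to a round circle. In $\RR^3$, Nitsche \cite{Nit} showed that a curve of total curvature at most $4\pi$ bounds only one minimal disk. Total curvature has no meaning at infinity, and Alvarez-Lefeuvre-Lowe-Smith \cite[Section 1.4]{ALLS} recently asked for a natural condition to take its place.

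A basic M\"obius invariant of a curve $\gamma\subset\partial_\infty\HH^3$ is its \textit{conformal length} \cite{LY} (see also \cite[Section 8.2]{Gro}),
\begin{equation*}
\lambda_c[\gamma]=\sup_{\varphi\in\mathrm{Mob}(\mathbb{S}^2)}\mathrm{Length}(\varphi(\gamma)).
\end{equation*}
Bernstein \cite{Ber21} showed that $\lambda_c[\gamma]/2\pi$ is the hyperbolic entropy of any minimal surface that is $C^1$ up to $\gamma$. Throughout the paper we write
\begin{equation*}
\Lambda=\lambda[\mathbb{S}^1\times\RR]=\sqrt{2\pi/e}=1.5203\ldots
\end{equation*}
for the Colding-Minicozzi entropy \cite{CM} of the round cylinder. By analogy with a theorem of Bernstein-Wang on self-expanders \cite{BW}, Bernstein conjectured that if $\lambda_c[\gamma]\leq2\pi\Lambda$, then all minimal surfaces that are $C^1$ up to $\gamma$ are isotopic \cite[Conjecture 1.6]{Ber21}. Yao \cite[Theorem 1.3]{Yao22} proved this for sufficiently smooth $\gamma$ with $\lambda_c[\gamma]<2\pi\Lambda$, together with analogues in some higher dimensions. The proof joins the surfaces by means of a mountain-pass theorem and mean curvature flow, and the entropy bound keeps the flow smooth. It does not bound the number of surfaces.

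Our main result is that there is only one.

\begin{thm}\label{main1}
Let $\gamma\subset\partial_\infty\HH^3$ be a $C^1$ Jordan curve with $\lambda_c[\gamma]\leq2\pi\Lambda$. Then there is exactly one minimal surface $\Sigma$ asymptotic to $\gamma$. It is a strictly stable, area-minimizing disk, and is $C^1$ up to $\gamma$. Moreover, every stationary $2$-varifold in $\HH^3$ whose support accumulates at infinity only on $\gamma$ is a constant multiple of $\Sigma$.
\end{thm}

Thus, for Jordan curves, Bernstein's conjecture holds with ``isotopic'' replaced by ``equal''. The last assertion covers immersed, branched and non-orientable surfaces, as well as soap films. The theorem also gives an answer, for $C^1$ curves at infinity of $\HH^3$, to the question of \cite{ALLS}.

Theorem \ref{main1} is deduced from an a priori estimate which requires no regularity at infinity. Let $d_p$ be the distance to $p\in\HH^3$. For a minimal surface $\Sigma$, set
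\begin{equation}\label{theta}
\theta_\Sigma(p,\rho)=\frac{1}{\pi\sinh^2\rho}\int_{\Sigma\cap B_\rho(p)}\cosh d_p,\qquad \Theta[\Sigma]=\sup_{p\in\HH^3,\ \rho>0}\theta_\Sigma(p,\rho).
\end{equation}
A totally geodesic plane has $\Theta=1$. If $\Sigma$ is $C^1$ up to $\gamma$, then $\Theta[\Sigma]\leq\lambda_c[\gamma]/2\pi$.

\begin{thm}\label{main2}
Let $\Sigma\subset\HH^3$ be a minimal disk with $\Theta[\Sigma]\leq\Lambda$. Let $g_0$ be the complete metric of curvature $-1$ conformal to the induced metric $g_\Sigma$. Then
\begin{equation}\label{schwarz}
\tfrac49\,g_0\leq g_\Sigma\leq g_0.
\end{equation}
Moreover, with $\epsilon_0=10^{-4}$, there is a smooth function $\psi$ on $\Sigma$, bounded in $C^2$, so that
\begin{equation}\label{super}
\epsilon_0\leq\psi\leq1\quad\text{and}\quad L_\Sigma\psi\leq-2\epsilon_0.
\end{equation}
In particular, $\Sigma$ is strictly stable.
\end{thm}

\begin{rem}
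When the entropy is sufficiently close to $1$, Allard's theorem makes the curvature small, and uniqueness follows from \cite{HLS}. See \cite{Yao20} for a small entropy uniqueness theorem for self-expanders. The hypothesis of Theorem \ref{main2} lies outside of the small curvature regime. For instance, the helicoid whose principal curvatures along its axis are $\pm a$ has $\Theta\leq\sqrt{1+a^2}$, which is less than $\Lambda$ for $a\leq1.14$.
\end{rem}

\begin{rem}
We do not claim that $2\pi\Lambda\approx9.55$ is the optimal constant. The numerical choices below were made in order to reach Bernstein's value. For disconnected curves (see Corollary \ref{cor1}) there is not much room: two circles bounding planes at distance $1$ also bound a catenoid \cite{Wan}, and their conformal length is $4\pi/\cosh\frac12\approx11.14$. Our method uses uniformization, and says nothing about the higher dimensional cases of \cite{Yao22}.
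\end{rem}

The classical stability criterion of Barbosa-do Carmo \cite{BdC} requires a bound on the total curvature, which may be infinite here. We work instead with the conformal factor $u$ defined by $g_\Sigma=u^2g_0$. The entropy bounds a weighted average of $1-u^2$ around each point. A Bochner identity, which combines $\nabla u$ with the Hopf differential, gives a fourth order differential inequality for $u$. This turns the bound on averages into the pointwise bound $u>\frac23$. The function $\psi$ is then built from $-2\log u$. To pass from stability to uniqueness we count disks. This step goes back to Nitsche (see also \cite{ALLS}), and we carry it out in large geodesic balls with the degree theory of White \cite{Whi89} and Hoffman-White \cite{HW}.

The proofs of Theorems \ref{main1} and \ref{main2} use neither min-max theory nor mean curvature flow, and are independent of \cite{Yao22}. Combined with that paper, they also give uniqueness for disconnected curves.

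\begin{cor}\label{cor1}
Let $\gamma\subset\partial_\infty\HH^3$ be a finite disjoint union of smooth Jordan curves with $\lambda_c[\gamma]<2\pi\Lambda$. Then any two minimal surfaces that are asymptotic to $\gamma$ and smooth up to $\gamma$ coincide.
\end{cor}

\begin{proof}
By \cite[Corollary 1.6]{Yao22}, such a surface consists of one disk for each component $\gamma_i$ of $\gamma$. As $\lambda_c[\gamma_i]\leq\lambda_c[\gamma]$, Theorem \ref{main1} determines each of these disks.
\end{proof}

There is also a criterion in terms of the renormalized area $\mathcal{A}(\Sigma)$ studied in \cite{AM}. For connected boundaries it strengthens \cite[Corollary 1.7]{Yao22}, where the same inequality is derived from the existence of a minimal surface that is not a disk.

\begin{cor}
Suppose a $C^2$ Jordan curve $\gamma\subset\partial_\infty\HH^3$ bounds two distinct minimal surfaces. Then $\mathcal{A}(\Sigma)<-2\pi\Lambda$ for every minimal surface $\Sigma$ that is asymptotic to $\gamma$ and $C^2$ up to $\gamma$.
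\end{cor}

\begin{proof}
Theorem \ref{main1} gives $\lambda_c[\gamma]>2\pi\Lambda$, and $\mathcal{A}(\Sigma)\leq-\lambda_c[\gamma]$ by \cite[Theorem 1.1]{Ber22}.
\end{proof}

The rest of the paper proceeds as follows. Section 2 sets up notation and collects known results. In Section 3, we bound averages of the conformal factor by the entropy. In Section 4, we prove the reverse Schwarz lemma. Section 5 completes the proof of Theorem \ref{main2}. In Section 6, we transfer strict stability to compact disks in large balls. In Section 7, we prove Theorem \ref{main1}. The elementary inequalities for the test function of Section 4 are verified in Appendix \ref{app}.

\section{Background and Notation}

\subsection{Basic notions}
We use the Poincar\'e ball model, so $\HH^3$ is the open unit ball of $\RR^3$ and $\partial_\infty\HH^3=\mathbb{S}^2$. The Euclidean norm of a point $q$ is $|q|$. We write $B_\rho(p)$ for the closed geodesic ball of radius $\rho$ about $p$, and $B_\rho=B_\rho(0)$. A compact minimal surface with boundary is called strictly stable if the first Dirichlet eigenvalue of $-L$ is positive.

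Let $c$ be a curve in the closed unit ball and $p\in\HH^3$. The \textit{visual length} $\ell_p(c)$ is the length of the projection of $c\setminus\{p\}$, along geodesics from $p$, to the unit sphere of $T_p\HH^3$. This projection is a M\"obius transformation taking $p$ to $0$, followed by the Euclidean radial projection. In particular,
\begin{equation*}
\lambda_c[\gamma]=\sup_{p\in\HH^3}\ell_p(\gamma)\quad\text{for }\gamma\subset\mathbb{S}^2.
\end{equation*}

\subsection{Area ratios}
The next two lemmas are standard. For the first, compare \cite{And82}, \cite{Gro}, \cite{CG} and \cite{EWW}.

\begin{lem}\label{area}
If $D\subset\HH^3$ is a compact minimal surface with smooth boundary $c$, then $\theta_D(p,\rho)\leq\ell_p(c)/2\pi$ for all $p\in\HH^3$ and $\rho>0$.
\end{lem}

\begin{proof}
Write $d=d_p$ and $X=\nabla\cosh d/\max\{\sinh^2d,\sinh^2\rho\}$. The Hessian of $\cosh d$ is $\cosh d$ times the metric. So $\mathrm{div}_DX=2\cosh d/\sinh^2\rho$ in $B_\rho(p)$, and $\mathrm{div}_DX\geq0$ outside of it. If $\alpha$ is the angle between $c$ and $\nabla d$, then the flux of $X$ through $c$ is at most $\int_c\sin\alpha/\sinh d=\ell_p(c)$. The divergence theorem gives the claim.
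\end{proof}

\begin{lem}\label{gap}
A properly immersed minimal surface in $\RR^3$ whose area ratios are bounded by a constant less than $2$ is a plane. Consequently, a minimal surface $\Sigma\subset\HH^3$ with $\Theta[\Sigma]<2$ has bounded second fundamental form.
\end{lem}

\begin{proof}
The density bound makes the surface embedded. The link of a tangent cone at infinity is a geodesic net \cite{AA} with integer multiplicities and densities less than $2$. So its edges have multiplicity one and its vertices are triple junctions. By Allard's theorem \cite{Sim}, the blow-downs converge smoothly along the edges. If there were a vertex, a small circle around the corresponding ray would cross a blow-down transversally in exactly three points. This is impossible for a properly embedded surface in $\RR^3$. Hence the link is one great circle, and the surface is a plane by the monotonicity formula.

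If $|A_\Sigma|$ were unbounded, point picking and rescaling would produce a non-flat, properly immersed minimal surface in $\RR^3$ with area ratios at most $\Theta[\Sigma]$.
\end{proof}

\subsection{Degree theory for minimal disks}
Let $B\subset\HH^3$ be a closed geodesic ball. The embedded minimal disks in $B$ bounded by $C^{k,\alpha}$ Jordan curves in $\partial B$ form a Banach manifold, and the map taking a disk to its boundary is proper and Fredholm of index zero \cite{Whi87a}, \cite{Whi87b}, \cite{Whi89}. If none of the disks bounded by a smooth curve has a non-trivial Jacobi field vanishing on the boundary, then the number of those with even Morse index, minus the number of those with odd Morse index, is $1$. See \cite[Theorems 2.1 and 3.2]{HW}, which apply to any strictly mean convex three-ball containing no closed minimal surface. We use these facts in the following form.

\begin{prop}\label{degree}
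Call a smooth Jordan curve $c\subset\partial B$ \textup{good} if every embedded minimal disk with boundary $c$ is strictly stable.
\begin{enumerate}
\item A good curve bounds exactly one embedded minimal disk.
\item If two good curves are isotopic in an open set $O\subset\partial B$, then their disks are joined by a continuous path of embedded minimal disks with boundaries in $O$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) follows from the signed count. For item (2), the Sard-Smale theorem lets us perturb the isotopy within $O$, keeping its ends fixed, until it is transverse to the boundary map. The disks over the isotopy then form a compact one-manifold. By item (1) this manifold has exactly two boundary points, which must be the ends of one arc.
\end{proof}

\subsection{The conformal factor}\label{conventions}
In Sections 3--5, $\Sigma\subset\HH^3$ is a minimal disk with $\Theta[\Sigma]<2$. Its Gauss curvature $-1-\frac12|A_\Sigma|^2$ lies between two negative constants, by Lemma \ref{gap}. Hence $\Sigma$ is conformally the unit disk, and the Ahlfors-Yau Schwarz lemma \cite{Yau78}, applied in both directions, gives
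\begin{equation*}
g_\Sigma=u^2g_0,\qquad0<\inf u\leq u\leq1.
\end{equation*}
In those sections, $\nabla$, $\Delta$ and norms are taken with respect to $g_0$, except that $|A_\Sigma|$ keeps its meaning. The Hopf differential of $\Sigma$ is a holomorphic quadratic differential $\phi$, which we normalize by $|\phi|^2=\frac12|A_\Sigma|^2u^4$. The Gauss equation reads (cf. \cite{Uhl})
\begin{equation}\label{gauss}
\Delta\log u=u^2-1+\frac{|\phi|^2}{u^2}.
\end{equation}
We set
\begin{equation*}
z=1-u,\qquad\beta=2(1-u^2)=2z(2-z),\qquad h=2-3u+u^3=z^2(3-z).
\end{equation*}
Note that $0\leq h\leq2z\leq\beta$.

Given $p\in\Sigma$, we identify $(\Sigma,g_0)$ with the Poincar\'e disk centered at $p$. We write its complex coordinate as $\sqrt{s}\,e^{i\vartheta}$ with $s\in[0,1)$, and put
\begin{equation*}
\eta=1-s,\qquad\tau=-\log\eta,\qquad d\mu=\frac{1}{4\pi}\,d\mathrm{Area}_{g_0}=\frac{ds\,d\vartheta}{2\pi\eta^2}.
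\end{equation*}
A function $f$ of $s$ has $\Delta f=\eta^2(sf')'$ and $|\nabla f|^2=\eta^2s(f')^2$. In particular,
\begin{equation}\label{radial}
|\nabla\log\eta|^2=s,\qquad\Delta\log\eta=-1,\qquad\Delta\eta^m=m(m-1)\eta^m-m^2\eta^{m+1}.
\end{equation}
As a distribution relative to $\mu$, $\Delta\log s$ is the unit mass at $p$. The average of a function $f$ over $\vartheta$ is denoted by $\langle f\rangle$.

\section{Entropy and Averages of the Conformal Factor}

In this section, we show that the area growth of $\Sigma$ controls a weighted integral of $\beta$. Define
\begin{equation}\label{W}
W(s)=\frac{1}{\eta^2}\int_s^1\frac{(1-\sigma)^2}{\sigma}\,d\sigma=\sum_{k=1}^\infty\frac{\eta^k}{k+2},\qquad I(p)=\int_\Sigma W\beta\,d\mu.
\end{equation}

\begin{prop}\label{entropy}
For every $p\in\Sigma$, we have $I(p)\leq\frac34+\log\frac{\Theta[\Sigma]}{2}$.
\end{prop}

\begin{proof}
Write $\Theta=\Theta[\Sigma]$, and let $x$ be the restriction of $\cosh d_p$ to $\Sigma$. Minimality gives $\Delta_\Sigma x=2x$, that is, $\Delta x=(2-\beta)x$. By (\ref{radial}), the function $v=-\log(\eta x)$ satisfies $v(p)=0$ and
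\begin{equation*}
\eta^2\,\mathrm{div}(\eta^{-2}\nabla v)=\beta-\eta+|\nabla v|^2.
\end{equation*}
Dropping the last term and averaging, we get $(s\eta^{-2}\langle v\rangle')'\geq\eta^{-4}(\langle\beta\rangle-\eta)$. Two integrations give
\begin{equation*}
\langle v\rangle(t)\geq\int_0^t\frac{\langle\beta\rangle-\eta}{\eta^4}\left(\int_s^t\frac{(1-\sigma)^2}{\sigma}\,d\sigma\right)ds.
\end{equation*}
We let $t\to1$ and apply monotone convergence to the two terms separately. Since $\int W\eta\,d\mu=\sum_{k\geq1}\frac{1}{k(k+2)}=\frac34$, the result is
\begin{equation}\label{vlower}
\liminf_{s\to1}\,\langle v\rangle\geq I(p)-\tfrac34.
\end{equation}
At this point $I(p)=\infty$ has not been excluded.

We next bound $v$ from above. By (\ref{theta}), $m(X)=\int_{\{x\leq X\}}x\,d\mathrm{Area}_\Sigma$ is at most $\pi\Theta X^2$. Hence
\begin{equation*}
\int_{\{x\leq X\}}\frac{d\mathrm{Area}_\Sigma}{x}=\frac{m(X)}{X^2}+2\int_1^X\frac{m(t)}{t^3}\,dt\leq\pi\Theta(1+2\log X).
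\end{equation*}
As $u\leq1$, $d_p$ is at most the $g_0$-distance to $p$, and so $x\leq(1+s)/\eta\leq2e^\tau$. Also $x^{-1}d\mathrm{Area}_\Sigma=2u^2e^v\,d\tau\,d\vartheta$. Taking $X=2e^T$, we obtain
\begin{equation*}
\frac1T\int_0^T\langle u^2e^v\rangle\,d\tau\leq\frac\Theta2+O(T^{-1}).
\end{equation*}
By Jensen's inequality,
\begin{equation}\label{vupper}
\limsup_{T\to\infty}\frac1T\int_0^T\big(\langle v\rangle+2\langle\log u\rangle\big)\,d\tau\leq\log\frac\Theta2.
\end{equation}
Since $\log u$ is bounded, (\ref{vlower}) and (\ref{vupper}) imply $I(p)<\infty$. As $W\geq\eta/3$, it follows that $\int_0^\infty\langle\beta\rangle\,d\tau<\infty$. Finally $|\log u|\leq C\beta$, so the term $\langle\log u\rangle$ does not contribute to (\ref{vupper}). Comparing (\ref{vlower}) and (\ref{vupper}) once more proves the proposition.
\end{proof}

If $\Theta[\Sigma]\leq\Lambda$, then Proposition \ref{entropy} gives
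\begin{equation}\label{Ibound}
\sup_{p\in\Sigma}I(p)\leq\frac14+\frac12\log\frac\pi2=0.47579\ldots<\frac{10}{21}=0.47619\ldots.
\end{equation}
Apart from the fact that $\Lambda<2$, this is the only way in which the value of $\Lambda$ is used.

\section{A Reverse Schwarz Lemma}

We now pass from the averages $I(p)$ to a pointwise bound. An upper bound on the Gauss curvature would not suffice for this, since curvature could concentrate near a point. Concentration is prevented by the holomorphicity of $\phi$, which enters through the following lemma. We work with $u$, rather than $u^2$ or $\log u$, because $u$ is the squared length of a spinor in the spinor representation of minimal surfaces (cf. \cite{Fri}). The proof does not use this interpretation.

\begin{lem}\label{bochner}
The function $Q=2z-\Delta z-\frac43h$ satisfies, for any choice of the center $p$,
\begin{equation}\label{fourth}
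\eta^4\Delta(\eta^{-4}Q)+\tfrac43(1+4s)h\geq0.
\end{equation}
\end{lem}

\begin{proof}
Let $P=(|\nabla u|^2+|\phi|^2)/u$. Then (\ref{gauss}) becomes
\begin{equation}\label{Du}
\Delta u=P+u^3-u.
\end{equation}
As $u-u^3=2z-h$, this says that $Q=P-\frac13h$.

Let $e_1,e_2$ be an oriented $g_0$-orthonormal frame, and let $\partial$ and $\bar\partial$ be the covariant derivatives in the directions $e_1-ie_2$ and $e_1+ie_2$. We identify differentials with their components in this frame. A real function $f$ has $|\partial f|=|\nabla f|$ and $\bar\partial\partial f=\Delta f$. Since $g_0$ has curvature $-1$, a differential $\sigma$ of weight $m$ satisfies $\bar\partial\partial\sigma=\partial\bar\partial\sigma-2m\sigma$. Put $a=\partial u$. Using $\bar\partial\phi=0$, we have
\begin{equation}\label{commute}
\bar\partial\partial a=\partial\Delta u-2a,\qquad\bar\partial\partial\phi=-4\phi.
\end{equation}
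Differentiating $uP=|a|^2+|\phi|^2$ gives
\begin{equation*}
u\,\partial P=\bar a\,\partial a+\bar\phi\,\partial\phi+(\Delta u-P)a.
\end{equation*}
By (\ref{Du}) and $\frac13\partial h=(u^2-1)a$, this is
\begin{equation}\label{dQ}
u\,\partial Q=\bar a\,\partial a+\bar\phi\,\partial\phi.
\end{equation}
It also follows from (\ref{Du}) that $\partial\Delta u=\partial Q+(4u^2-2)a$. Applying $\bar\partial$ to (\ref{dQ}) and using (\ref{commute}), we find
\begin{equation*}
u\Delta Q+\bar a\,\partial Q=|\partial a|^2+|\partial\phi|^2+\bar a\,\partial Q+4(u^2-1)|a|^2-4|\phi|^2.
\end{equation*}
With $N=(|\partial a|^2+|\partial\phi|^2)/u$, this is the identity
\begin{equation}\label{DQ}
\Delta Q=N-4P+4u|\nabla u|^2.
\end{equation}

By (\ref{dQ}) and the Cauchy-Schwarz inequality, $|\nabla Q|^2\leq NP$. Hence $N\geq2g_0(Y,\nabla Q)-|Y|^2P$ for every vector $Y$. We take $Y=4\nabla\log\eta$, so that $|Y|^2=16s$. By (\ref{radial}) and (\ref{DQ}),
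\begin{equation*}
\eta^4\Delta(\eta^{-4}Q)=\Delta Q-2g_0(Y,\nabla Q)+(4+16s)Q\geq(4+16s)(Q-P).
\end{equation*}
Since $Q-P=-\frac13h$, this is (\ref{fourth}).
\end{proof}

We will integrate (\ref{fourth}) against a function $\zeta$ of $s$. For $0<s<1$, set
\begin{equation}\label{EF}
\xi=\eta^{-4}\Delta(\eta^4\zeta),\qquad E=2\xi-\Delta\xi,\qquad F=\tfrac43\big(\xi-(1+4s)\zeta\big).
\end{equation}
An explicit $\zeta$ with the following properties is given in Appendix \ref{app}.

\begin{lem}\label{test}
There is a power series $\zeta=\sum_{k\geq1}\zeta_k\eta^k$ with positive coefficients, convergent for $|\eta|\leq1$, so that
\begin{enumerate}
\item near $s=0$, we have $\zeta=f_1+f_2\,s\log s$ and $\xi=f_3+f_4\log s$, where the $f_i$ are smooth functions of $s$ and $f_4(0)=1$;
\item for $0<s<1$,
\begin{equation}\label{three}
E\leq\tfrac{14}{5}W,\qquad E-\tfrac89F\leq\tfrac73W,\qquad F\geq-\tfrac32W.
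\end{equation}
\end{enumerate}
\end{lem}

\begin{prop}\label{reverse}
If $\sup_{p\in\Sigma}I(p)<\frac{10}{21}$, then $u>\frac23$ on $\Sigma$.
\end{prop}

\begin{proof}
Fix $p\in\Sigma$. We first show that
\begin{equation}\label{rep}
z(p)\leq\int_\Sigma(Ez-Fh)\,d\mu.
\end{equation}
Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\zeta_T=\chi(\tau-T)\zeta$ for $T>1$, and define $\xi_T$, $E_T$, $F_T$ from $\zeta_T$ by (\ref{EF}). We multiply (\ref{fourth}) by $\zeta_T$ and integrate by parts. By Lemma \ref{test}(1), $\Delta(\eta^4\zeta_T)$ has no mass at $p$, while $\Delta\xi_T$ has a unit mass there. Therefore
\begin{equation*}
0\leq\int_\Sigma\Big(\xi_T\big(2z-\Delta z-\tfrac43h\big)+\tfrac43(1+4s)\zeta_Th\Big)d\mu=-z(p)+\int_\Sigma(E_Tz-F_Th)\,d\mu.
\end{equation*}
On functions of $s$ we have $\Delta=s\partial_\tau^2+\partial_\tau$, and $\zeta$ is a power series in $\eta=e^{-\tau}$ without constant term. So $|E_T|+|F_T|\leq C\eta\leq3CW$ for $\tau\geq1$, with $C$ independent of $T$. Since $h\leq2z\leq\beta$ and $I(p)<\infty$, dominated convergence gives (\ref{rep}).

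Next, we claim that for all $s\in(0,1)$ and $t\in[0,1]$,
\begin{equation}\label{J}
J(t):=\tfrac75(2-t)\max\{1,3t\}\,W+t(3-t)F-E\geq0.
\end{equation}
The first two inequalities in (\ref{three}) say that $J(0)\geq0$ and $J(\frac13)\geq0$. On $[0,\frac13]$, the function $J$ is concave if $F\geq0$ and decreasing if $F<0$. So (\ref{J}) holds there. For $t\in[\frac13,1]$, the third inequality in (\ref{three}) gives
\begin{equation*}
J(t)-J(\tfrac13)=(t-\tfrac13)\Big(\tfrac{21}{5}(\tfrac53-t)W+(\tfrac83-t)F\Big)\geq(t-\tfrac13)\big(3-\tfrac{27}{10}t\big)W\geq0.
\end{equation*}
This proves the claim.

Taking $t=z$ in (\ref{J}) and multiplying by $z$, we get $Ez-Fh\leq\frac{7}{10}\max\{1,3z\}W\beta$. Let $M=\sup z$. Then (\ref{rep}) implies
\begin{equation*}
M\leq\tfrac{7}{10}\max\{1,3M\}\sup_pI(p)<\max\{\tfrac13,M\}.
\end{equation*}
Hence $M<\frac13$.
\end{proof}

\section{Stability of Minimal Disks with Small Entropy}

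Let $G$ be the inverse of $2-\Delta$ on bounded functions. Its kernel is the Green's function of the hyperbolic plane, so that
\begin{equation*}
Gf(p)=\int_\Sigma Kf\,d\mu,\qquad K=\frac{1+s}{1-s}\log\frac1s-2=\sum_{k=2}^\infty\frac{k-1}{k(k+1)}\eta^k.
\end{equation*}

\begin{lem}\label{green}
If $\Theta[\Sigma]\leq\Lambda$, then $0\leq G\beta\leq\frac{22}{63}$.
\end{lem}

\begin{proof}
The first four terms of the series of $K-\frac12W$ are
\begin{equation*}
-\tfrac16\eta+\tfrac1{24}\eta^2+\tfrac1{15}\eta^3+\tfrac1{15}\eta^4\leq\tfrac1{120}\eta^4.
\end{equation*}
So $K\leq\frac12W+K_1$, where
\begin{equation*}
K_1=\frac{\eta^4}{120}+\sum_{k\geq5}\left(\frac{k-1}{k(k+1)}-\frac{1}{2(k+2)}\right)\eta^k\geq0.
\end{equation*}
Since $\int\eta^k\,d\mu=\frac{1}{k-1}$,
\begin{equation*}
\int_\Sigma K_1\,d\mu=\frac1{360}+\frac15-\frac16\left(\frac14+\frac15+\frac16\right)=\frac1{10}.
\end{equation*}
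By (\ref{Ibound}) and Proposition \ref{reverse}, we have $I\leq\frac{10}{21}$ and $\beta\leq\frac{10}{9}$. Hence $G\beta\leq\frac{5}{21}+\frac19=\frac{22}{63}$.
\end{proof}

The function $\psi$ below majorizes the Green potential of $|A_\Sigma|^2$. That a potential less than $1$ gives a positive supersolution is an idea of Khas'minskii \cite{Kha}.

\begin{proof}[Proof of Theorem \ref{main2}]
The estimate (\ref{schwarz}) follows from (\ref{Ibound}) and Proposition \ref{reverse}. Let $U=-2\log u$ and $V=u^2|A_\Sigma|^2$. Then
\begin{equation*}
0\leq U\leq U_0:=\log\tfrac94,\qquad0.8109<U_0<0.8110.
\end{equation*}
By (\ref{gauss}), $-\Delta U=V-\beta$. We also have $-u^2L_\Sigma=-\Delta+2u^2-V$. Define
\begin{equation*}
\psi=U+\tfrac{27}{50}\,G\beta+\epsilon_0.
\end{equation*}
By Lemma \ref{green}, $\epsilon_0\leq\psi\leq0.8110+0.1886+0.0001<1$.

Since $\beta=2u^2(e^U-1)$ and $U/(e^U-1)$ is decreasing, $2u^2U\geq\frac45U_0\beta$. Since $2u^2=2-\beta$, Lemma \ref{green} gives
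\begin{equation*}
(-\Delta+2u^2)G\beta=\beta(1-G\beta)\geq\tfrac{41}{63}\beta.
\end{equation*}
Therefore
\begin{equation*}
-u^2L_\Sigma\psi\geq V(1-\psi)+\Big(\tfrac45U_0+\tfrac{27}{50}\cdot\tfrac{41}{63}-1\Big)\beta+2\epsilon_0u^2.
\end{equation*}
The coefficient of $\beta$ exceeds $0.6487+0.3514-1>0$. This proves (\ref{super}).

By Lemma \ref{gap} and interior estimates, $A_\Sigma$ and its derivatives are bounded. The bounded functions $U$ and $G\beta$ solve
\begin{equation*}
\Delta_\Sigma U=2e^U-2-|A_\Sigma|^2,\qquad\Delta_\Sigma G\beta=e^U(2G\beta-\beta).
\end{equation*}
So $\psi$ is bounded in $C^2$, by elliptic regularity. Finally, for $f\in C^\infty_c(\Sigma)$,
\begin{equation*}
-\int_\Sigma fL_\Sigma f=\int_\Sigma\psi^2|\nabla_\Sigma(f/\psi)|_{g_\Sigma}^2-\int_\Sigma\frac{L_\Sigma\psi}{\psi}f^2\geq2\epsilon_0\int_\Sigma f^2,
\end{equation*}
where the integrals are taken with respect to $g_\Sigma$. Hence $\Sigma$ is strictly stable.
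\end{proof}

\section{Minimal Disks in Large Balls}

From now on, $\gamma$ is as in Theorem \ref{main1} and $\CH\subset\HH^3$ is its convex hull. By the maximum principle, $\CH$ contains the support of every stationary $2$-varifold that accumulates at infinity only on $\gamma$. By \cite[Theorem 3.1]{HLS} (see also \cite[Theorem 4.1]{And83}), there is a properly embedded stable minimal disk asymptotic to $\gamma$. We fix one and call it $\Sigma$. It has bounded second fundamental form \cite{Sch}.

Let $q_j$ be a divergent sequence in $\HH^3$. To \textit{blow up at $q_j$} means to translate $q_j$ to the origin of $\RR^3$, dilate by $(1-|q_j|)^{-1}$, and pass to a subsequence. The unit balls then converge to a half-space, and their hyperbolic metrics converge locally smoothly to the Poincar\'e metric of that half-space.

\begin{lem}\label{ends}
The closure $\Sigma\cup\gamma$ is a $C^1$ surface with boundary, which meets $\mathbb{S}^2$ orthogonally. Under a blow-up at points $q_j\in\CH$, the surface $\Sigma$ converges smoothly, with multiplicity one, to a totally geodesic vertical half-plane, and this half-plane contains the limit of $\CH$.
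\end{lem}

\begin{proof}
The set $\CH$ misses the open hyperbolic half-space over any round disk disjoint from $\gamma$. Hence the Euclidean distance from $q_j\in\CH$ to $\gamma$ is $O(1-|q_j|)$. Since $\gamma$ is $C^1$, it converges to a straight line under the blow-up. Every closed round disk missing this line is a limit of disks missing $\gamma$. So the limit of $\CH$ lies in the vertical half-plane over the line.

Now $\Sigma\subset\CH$ has bounded curvature. It follows that as $q\in\Sigma$ tends to $x\in\gamma$, the plane $T_q\Sigma$ tends to the span of $x$ and $T_x\gamma$. Let $\Pi$ be a $C^1$ retraction onto $\gamma$ of a neighborhood of $\gamma$ in $\RR^3$. For $r_0$ close to $1$, the map
\begin{equation*}
\Sigma\cap\{|q|\geq r_0\}\to\gamma\times[r_0,1),\qquad q\mapsto(\Pi(q),|q|),
\end{equation*}
is then a proper local diffeomorphism, and thus a finite covering. Each component of its domain is an end of the disk $\Sigma$, so there is only one component. If the covering has degree $m$, then the radial projection of $\Sigma\cap\{|q|=r\}$ is, for $r$ close to $1$, an embedded curve homotopic to $m\gamma$ in an annular neighborhood of $\gamma$. Hence $m=1$. By the convergence of the tangent planes, the inverse map extends in a $C^1$ way to $\gamma\times[r_0,1]$. This proves the first assertion. The second follows from it and the curvature bound.
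\end{proof}

For $R$ large, Lemma \ref{ends} shows that $\Sigma\cap B_R$ is a disk bounded by a smooth Jordan curve $c_R\subset\partial B_R$, and that $c_R\to\gamma$ in the Euclidean $C^1$ topology as $R\to\infty$. Applying Lemma \ref{area} to these disks and letting $R\to\infty$, we get
\begin{equation}\label{ThetaSigma}
\Theta[\Sigma]\leq\frac{\lambda_c[\gamma]}{2\pi}\leq\Lambda.
\end{equation}

Under a blow-up at points of $\CH\cap\partial B_R$ with $R\to\infty$, the spheres $\partial B_R$ converge to a horizontal plane, and $c_R$ converges smoothly to a line through the origin. So for $R$ large and $|\delta|\leq1$, there is a smooth Jordan curve $c_{R,\delta}\subset\partial B_R$ at signed distance $\delta$ from $c_R$. Here distance is measured in the metric that $\HH^3$ induces on $\partial B_R$. Moreover, if $R_j\to\infty$ and $\delta_j\to0$, then the curves $c_j=c_{R_j,\delta_j}$ have the following properties:
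\begin{enumerate}
\item[(a)] $c_j\to\gamma$ in the Euclidean $C^1$ topology;
\item[(b)] the curvature of $c_j$ in $\HH^3$, and each of its derivatives, is bounded independently of $j$;
\item[(c)] $c_j$ lies in the $|\delta_j|$-neighborhood of $\CH$, which is convex.
\end{enumerate}

\begin{lem}\label{visual}
For any sequence $q_j\in\HH^3$, we have $\limsup_j\ell_{q_j}(c_j)\leq2\pi\Lambda$. If $q_j\in c_j$, then $\limsup_j\ell_{q_j}(c_j)\leq\pi$.
\end{lem}

\begin{proof}
We may pass to subsequences. If $q_j\to q\in\HH^3$, then $\ell_{q_j}(c_j)\to\ell_q(\gamma)\leq2\pi\Lambda$ by (a). So assume $q_j$ diverges, and blow up at $q_j$. By (a), the curves either leave every compact set or converge in $C^1_{loc}$ to a straight line. Also by (a), they have length at most $Ct$ in any Euclidean ball of radius $t$.

Before rescaling, the visual projection from $q_j$ has derivative at most $(1-|q_j|^2)/|x-q_j|^2$ at a point $x$. After rescaling, this bound is at most $2/t^2$ at distance $t$ from the origin. Summing over dyadic shells, the part of $c_j$ at distance greater than $T$ contributes $O(1/T)$ to $\ell_{q_j}(c_j)$, uniformly in $j$. This settles the case in which the curves leave every compact set.

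Otherwise, a M\"obius map from the limit half-space onto the unit ball, fixing the origin, takes the limit line into a circle. The radial projection of a circle has length at most $2\pi$, and has length $\pi$ if the circle passes through the origin. If the line misses the origin, it follows that $\limsup\ell_{q_j}(c_j)\leq2\pi$.

Suppose the line passes through the origin. Then the part of $c_j$ outside $B_\epsilon(q_j)$ contributes at most $\pi$ in the limit. The radial projection of an arc in $\RR^3$ is no longer than $\pi$ plus the total curvature of the arc (cf. \cite{EWW}). So by (b), the arc $c_j\cap B_\epsilon(q_j)$ contributes at most $\pi+C\epsilon$. If $q_j\in c_j$, then the projection of this arc has bounded speed, again by (b), and it contributes at most $C\epsilon$. Letting $\epsilon\to0$ finishes the proof.
\end{proof}

\begin{prop}\label{good}
If $R_j\to\infty$ and $\delta_j\to0$, then for all large $j$ the curve $c_j=c_{R_j,\delta_j}$ is good in the sense of Proposition \ref{degree}.
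\end{prop}

\begin{proof}
If not, then along a subsequence $c_j$ bounds an embedded minimal disk $D_j$ that is not strictly stable.

We first claim that $|A_{D_j}|$ is bounded independently of $j$. Suppose its maximum $M_j$, attained at $q_j$, tends to infinity, and rescale the metric by $M_j$ around $q_j$. By (b), Lemmas \ref{area} and \ref{visual}, and the Schauder estimates, a subsequence converges smoothly, up to the boundary, to a non-flat minimal surface in $\RR^3$ with area ratios at most $\Lambda$. Its boundary is either empty or a straight line. The first case contradicts Lemma \ref{gap}. In the second case, the area ratios centered on the line are at most $\frac12$, by the second part of Lemma \ref{visual}. The monotonicity formula then makes the limit a half-plane, which is also a contradiction. This proves the claim.

Let $f_j\geq0$ be a first Dirichlet eigenfunction of $-L_{D_j}$, normalized so that $\max f_j=f_j(p_j)=1$. The eigenvalue is non-positive, and it is bounded below by the claim. Since $L_{D_j}f_j\geq0$ and $p_j$ is an interior maximum,
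\begin{equation}\label{big}
|A_{D_j}|^2(p_j)\geq2.
\end{equation}
By (c) and the convex hull property, $D_j$ lies within distance $|\delta_j|$ of $\CH$. Suppose $p_j$ diverges, and blow up at $p_j$. By Lemma \ref{ends} and the claim, a neighborhood of $p_j$ in $D_j$ converges smoothly, up to the boundary if there is one, to a piece of a totally geodesic plane. This contradicts (\ref{big}). So we may assume $p_j\to p\in\HH^3$.

A subsequence of $D_j$ converges locally smoothly to a minimal surface whose area ratios, counted with multiplicity, are at most $\Lambda<2$. So the limit is properly embedded and the convergence has multiplicity one. Let $\Sigma'$ be the component containing $p$. A loop in $\Sigma'$ is approximated by loops in $D_j\cap B_\rho$ for some fixed $\rho$. By the convex hull property, these loops are contractible in $D_j\cap B_\rho$. Projecting the contractions to $\Sigma'$ shows that $\Sigma'$ is simply connected. Thus Theorem \ref{main2} applies to $\Sigma'$, and gives a function $\psi$ satisfying (\ref{super}).

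The $f_j$ subconverge on $\Sigma'$ to a function $f$ with $0\leq f\leq1$, $f(p)=1$ and $L_{\Sigma'}f\geq0$. Let $M=\sup f/\psi\in(0,\infty)$ and $w=f-M\psi$. Then $\sup w=0$ and
\begin{equation*}
\Delta_{\Sigma'}w\geq2\epsilon_0M-C|w|.
\end{equation*}
But $\Sigma'$ is complete and has bounded curvature. So the Omori-Yau maximum principle \cite{Yau75} gives a sequence of points along which $w\to0$ and $\limsup\Delta_{\Sigma'}w\leq0$. This is a contradiction.
\end{proof}

\section{Uniqueness for Minimal Surfaces with Small Entropy}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Sigma$ be the disk fixed in Section 6. It is $C^1$ up to $\gamma$ by Lemma \ref{ends}. By (\ref{ThetaSigma}) and Theorem \ref{main2}, it is strictly stable and carries a function $\psi$ satisfying (\ref{super}). Let $\mathbf{n}$ be a unit normal of $\Sigma$, and set
\begin{equation*}
\mathcal{N}_t=\{\exp_q(\sigma\psi(q)\mathbf{n}(q)):\ q\in\Sigma,\ |\sigma|\leq t\}.
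\end{equation*}
By Lemma \ref{ends}, $\Sigma$ has a tubular neighborhood of uniform width. So for small $t>0$, $\mathcal{N}_t$ is a closed region bounded by two properly embedded disks, and it contains the $\epsilon_0t$-neighborhood of $\Sigma$. Its complement has no bounded component. Since $\psi$ is bounded in $C^2$, the mean curvature of $\partial\mathcal{N}_t$ is $-tL_\Sigma\psi+O(t^2)$, uniformly. Hence $\mathcal{N}_t$ is strictly mean convex for all small $t$. We fix such a $t$.

Let $S\subset\CH$ be the support of a stationary $2$-varifold as in the statement. We show that $S\subset\mathcal{N}_t$. By Lemma \ref{ends}, there are numbers $\delta_R>0$, tending to $0$ as $R\to\infty$, so that $\CH\cap\partial B_R$ lies in the open annulus between $c_{R,-\delta_R}$ and $c_{R,\delta_R}$. Take $R$ so large that the closure of this annulus lies in the interior of $\mathcal{N}_t$, and that $c_R$ and $c_{R,\pm\delta_R}$ are good. The latter is possible by Proposition \ref{good}. Let $D_\pm$ be the unique embedded minimal disk bounded by $c_{R,\pm\delta_R}$, and let $Z_\pm\subset\partial B_R$ be the two closed disks complementary to the annulus. Denote by $\Omega_\pm\subset B_R$ the compact region enclosed by $D_\pm\cup Z_\pm$.

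First, $D_\pm\subset\mathcal{N}_t$. Indeed, Proposition \ref{degree} joins $\Sigma\cap B_R$ to $D_\pm$ through minimal disks whose boundaries lie in the interior of $\mathcal{N}_t$. As $\mathcal{N}_t$ is strictly mean convex, there cannot be a first disk of the path that touches $\partial\mathcal{N}_t$.

Second, $\Omega_\pm\cap S=\emptyset$. Choose an open topological disk $O\subset\partial B_R$ that contains $Z_\pm$ and misses $\CH$. A small round circle in $O$ bounds only a totally geodesic disk, so it is good. By Proposition \ref{degree}, this small disk is joined to $D_\pm$ through embedded minimal disks with boundaries in $O$. Each of them, together with a disk in $O$, encloses a compact region of $B_R$. These regions vary continuously and end at $\Omega_\pm$, and the initial one misses $\CH$ if the circle is small enough. Suppose one of them meets $S$, and consider the first that does. Then $S$ misses its interior and also misses $O$. So $S$ touches the corresponding minimal disk from one side at an interior point. By the strong maximum principle of Solomon-White \cite{SW}, $S$ contains the whole disk, and hence its boundary. This is impossible, because the boundary lies in $O$.

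Now let $q\in B_R\setminus\mathcal{N}_t$. There is a path from $q$ to infinity that avoids $\mathcal{N}_t$. It does not cross $D_+$ or $D_-$, and it first reaches $\partial B_R$ at a point of $Z_+\cup Z_-$. Hence $q\in\Omega_+\cup\Omega_-$, and so $q\notin S$. Letting $R\to\infty$ gives $S\subset\mathcal{N}_t$, and then letting $t\to0$ gives $S\subset\Sigma$. By the constancy theorem \cite[Section 41]{Sim}, the varifold is a constant multiple of $\Sigma$.

In particular, $\Sigma$ is the only minimal surface asymptotic to $\gamma$. There is also a non-zero area-minimizing current asymptotic to $\gamma$, by \cite{And82} (see also \cite{HL}). It must be a multiple of $\Sigma$, so $\Sigma$ is area-minimizing.
\end{proof}

\appendix
\section{Computations for the test function}\label{app}

\begin{proof}[Proof of Lemma \ref{test}]
Let $\zeta_k=b_k/(k+4)$, where
\begin{equation*}
b_0=0,\qquad b_1=\frac{7}{60},\qquad b_k=\frac{1}{k+3}-\frac{1}{2(k+1)(k+2)}\quad\text{for }k\geq2.
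\end{equation*}
Then $\zeta_k>0$ for $k\geq1$, and $\zeta_k=O(k^{-2})$. By (\ref{radial}) and (\ref{EF}), the coefficients of $\eta^k$ in $\xi$, $E$ and $F$ are
\begin{align*}
\xi_k&=(k+3)(b_k-b_{k-1}),\\
E_k&=(k-1)^2\xi_{k-1}-(k-2)(k+1)\xi_k,\\
F_k&=\tfrac43\big(\xi_k-5\zeta_k+4\zeta_{k-1}\big).
\end{align*}
The first three values are
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
k&\zeta_k&\xi_k&E_k&F_k\\\hline
1&7/300&7/15&14/15&7/15\\
2&19/720&5/24&7/15&611/2700\\
3&17/840&-1/10&37/30&-241/1890
\end{array}
\end{equation*}
For $k\geq4$, writing $n_k=k(k+1)(k+2)(k+3)(k+4)$, we have
\begin{equation}\label{tail}
\begin{gathered}
\xi_k=\frac{3-k^2}{k(k+1)(k+2)},\qquad E_k=\frac1k-\frac{2}{(k+1)(k+2)},\\
5\zeta_k-4\zeta_{k-1}=\frac{2k^3-11k^2-3k+32}{2n_k}.
\end{gathered}
\end{equation}

\smallskip
\noindent\textit{The behavior at $s=0$.} For large $k$, both $\zeta_k$ and $\xi_k$ are linear combinations of the sequences $1/(k+i)$ with $0\leq i\leq4$. Since $\sum_{k\geq1}\eta^k/k=-\log s$, each of $\zeta$ and $\xi$ is, near $s=0$, a smooth function plus a smooth multiple of $\log s$. As $\zeta_k=O(k^{-2})$ and $\xi_k=-1/k+O(k^{-2})$, the functions $\zeta$ and $\xi-\log s$ are bounded. This gives item (1).

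\smallskip
\noindent\textit{The first inequality in $(\ref{three})$.} The coefficients of $\frac{14}{5}W-E$ for $k=1,\dots,6$ are
\begin{equation*}
0,\quad\tfrac{7}{30},\quad-\tfrac{101}{150},\quad\tfrac{17}{60},\quad\tfrac{26}{105},\quad\tfrac{23}{105}.
\end{equation*}
The later ones are positive by (\ref{tail}). Hence $\frac{14}{5}W-E\geq\eta^2f(\eta)$, where
\begin{equation*}
f(\eta)=0.233-0.674\,\eta+0.283\,\eta^2+0.247\,\eta^3+0.219\,\eta^4.
\end{equation*}
The polynomial $f$ is convex on $[0,1]$, with $f(0.55)>0.009$ and $0<f'(0.55)<0.008$. So it is positive on $[0,1]$.

\smallskip
\noindent\textit{The second inequality in $(\ref{three})$.} Write $\frac73W-E+\frac89F=\sum_{k\geq1}a_k\eta^k$. The table gives
\begin{equation*}
a_1>0.2592,\qquad a_2>0.3178,\qquad a_3>-0.8801.
\end{equation*}
For $k\geq4$, (\ref{tail}) gives
\begin{equation*}
a_k=\frac{4k^4+32k^3+518k^2+774k-8}{27n_k}.
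\end{equation*}
We claim that $a_k\geq\frac{5}{36(k-2)}$ for $k\geq4$. After clearing denominators, this reads
\begin{equation*}
k^5-54k^4+1291k^3-1798k^2-6584k+64\geq0.
\end{equation*}
It therefore suffices to check that
\begin{equation*}
(k-27)^2+562\geq\frac{1798}{k}+\frac{6584}{k^2}.
\end{equation*}
For $k\geq6$, the right side is less than $483$. For $k=4,5$, the right side is at most $861$ and the left side is at least $1046$. This proves the claim.

Since $\sum_{k\geq4}\eta^{k-2}/(k-2)=-\log s-\eta$, it follows that
\begin{equation*}
\eta^{-2}\sum_{k\geq1}a_k\eta^k\geq\frac{0.2592}{\eta}+0.3178-0.8801\,\eta+\frac{5}{36}(-\log s-\eta).
\end{equation*}
We have $1/\eta\geq1+s$, and the tangent line at $s=\frac19$ gives $-\log s-\eta\geq\log9-8s$. So the right side is at least
\begin{equation*}
\Big(\tfrac{5}{36}\log9-0.3031\Big)+\Big(1.1393-\tfrac{10}{9}\Big)s.
\end{equation*}
This is positive, because $\frac{5}{36}\log9>0.305$.

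\smallskip
\noindent\textit{The third inequality in $(\ref{three})$.} We have $F_1,F_2>0$. For $k\geq3$, we have $-\frac{1}{k+2}\leq\xi_k<0$, and in particular $\zeta_k\leq\zeta_{k-1}$. Also $\zeta_k\leq\frac{1}{(k+3)(k+4)}\leq\frac{1}{8(k+2)}$. Hence
\begin{equation*}
F_k\geq\frac43(\xi_k-\zeta_k)\geq-\frac{3}{2(k+2)}.
\end{equation*}
Comparing with (\ref{W}), we get $F\geq-\frac32W$.
\end{proof}

\end{document}
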